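\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Req}{\mathrm{Req}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\pres}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}

\title{A short proof of the constructive chase and\\ reflectivity theorems for regular theories}
\author{Claude}
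\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forssell and Lumsdaine showed, constructively, that every structure maps functorially and conservatively into a model of a given regular theory. They also showed that the existence of weak reflections into such models is equivalent to choice principles.

We give a shorter proof of both theorems, in their original generality. Conservativity follows from a single filtered colimit, indexed by finite lists of instances of axioms. The argument applies directly to theories with equality and function symbols, and does not assume that equality of symbols, axioms or elements is decidable.
\end{abstract}

\section{Introduction}

A structure can fail a regular axiom only by lacking some witnesses. The \emph{chase} of database theory \cite{AHV}, like the \emph{small object argument} of category theory \cite{AR}, repairs this by adjoining witnesses freely and repeating. With the axiom of choice, the resulting model is a weak reflection of the original structure.

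Forssell and Lumsdaine \cite{FL} determined what remains of this in constructive set theory. Their first theorem says that the chase is still \emph{conservative}: a regular formula that becomes true of the old elements is a provable consequence of one that was true of them already. This yields completeness of regular logic for set-valued models, and is applied further in \cite{FE}. Their second theorem matches three forms of weak reflectivity with three choice principles.

Here we reprove these results, as Theorems~\ref{thm:chase} and~\ref{thm:choice}.

\medskip
The difficult part is the conservativity of one step of the chase. Classically, a formula that holds after this step depends on only finitely many of the new witnesses, and these can be replaced by existentially quantified variables. Constructively, one may be unable to tell whether two witnesses are the same, and hence whether to give them the same variable.

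The proof in \cite[\S4]{FL} first restricts to relational signatures and equality-free theories, where the extension has an explicit description. It separates old elements from new, divides a formula into connected components, and traces each atomic fact back to the axiom that produced it. Two syntactic translations then restore equality and function symbols.

We use instead the fact that finite \emph{lists} over any set form a filtered category, provided that maps of lists may merge entries. Each list of instances of axioms presents a structure on a finite context, in which truth implies derivability. The one-step extension maps into the colimit of these structures, and conservativity follows (Proposition~\ref{prop:step}). This replaces both the case analysis and the two translations.

The ingredients are familiar. Classical arguments that approximate such extensions by filtered diagrams of finite ones appear in Barr \cite{Barr}, Ad\'amek, H\'ebert and Sousa \cite[\S5]{AHS}, and Makkai, Rosick\'y and Vok\v{r}\'inek \cite{MRV}. That every set is a filtered colimit of finite sets is folklore. The finite quotient which makes this constructive occurs in \cite[\S3]{FL} itself, where it serves to abstract constants from derivations but is not applied to the chase. Our contribution is the diagram in Proposition~\ref{prop:step}, and the resulting uniform treatment of all signatures.

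\medskip
For the second theorem we retain the ideas of \cite[\S5]{FL}: witnesses indexed by covers, branches obtained by dependent choice, and a one-axiom theory for the converse. Here too the translations disappear, and a single iteration argument gives all three forward implications.

Section~\ref{sec:prelim} recalls the two standard lemmas that we need. Section~\ref{sec:chase} treats conservativity, and Section~\ref{sec:choice} reflectivity. No result of \cite{FL} is assumed.

\section{Preliminaries}\label{sec:prelim}

As in \cite{FL}, the ambient set theory is IZF. A set is \emph{finite} if it is in bijection with some $\{1,\dots,n\}$. Choice over a finite set is provable by induction, and we use it without comment. A \emph{cover} is a surjection.

\subsection*{Syntax}

Fix a single-sorted finitary signature $\Sigma$, with arbitrary sets of function and relation symbols. A \emph{context} $\x$ is a finite list of distinct variables. A \emph{Horn} formula is a finite conjunction of atomic formulas, which include equations. \emph{Regular} formulas are built from atomic ones by $\top$, $\wedge$ and $\exists$. We write $\varphi\vdash^{\T}_{\x}\theta$ for derivability from a theory $\T$ in the calculus of \cite[D1.3]{J}, omitting the superscript when no axioms are used.

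Pulling quantifiers to the front turns any regular formula into a provably equivalent one $\exists\y\,\psi$ with $\psi$ Horn. The quantifiers of an antecedent can then be moved into the context. These operations are explicit, so we may take a regular theory $\T$ to be a family of axioms $\tau$ of the form
\[
\varphi_\tau(\x)\vdash_{\x}\exists\y\,\psi_\tau(\x,\y),\qquad \varphi_\tau,\ \psi_\tau \text{ Horn}.
\]
We also assume that $\T$ contains the \emph{trivial axiom} $\top\vdash_{\x}\top$ for every context $\x$. Neither convention affects the models or the derivable sequents.

\subsection*{Semantics}

We write $\Str(\Sigma)$ for the category of structures, possibly empty, and $\Mod(\T)$ for its full subcategory of models. A function between structures is a homomorphism exactly when it preserves atomic formulas, and it then preserves all regular formulas.

Let $G$ be a set, and $\Delta$ a set of atomic formulas with parameters in $G$. The structure $\pres{G}{\Delta}$ \emph{presented} by these generators and relations consists of the terms over $G$, modulo the congruence generated by the equations in $\Delta$, with the least interpretations of the relation symbols that make $\Delta$ true. Homomorphisms $\pres{G}{\Delta}\to M$ correspond to functions $G\to M$ under which $\Delta$ holds. We use the same notation for a generator and the element it names.

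\begin{lemma}\label{lem:term}
Let $\Delta$ be a set of atomic formulas in a context $\z$, and let $\theta(\z)$ be regular. If $\pres{\z}{\Delta}\models\theta(\z)$, then $\Gamma\vdash_{\z}\theta$ for some finite conjunction $\Gamma$ of members of $\Delta$.
\end{lemma}

\begin{proof}
Abbreviate the conclusion to $\Delta\vdash\theta$. By the rules for equality, the terms in $\z$ modulo $\Delta\vdash s=t$ form a structure $N$ in which an atomic formula $\alpha(\z)$ holds exactly when $\Delta\vdash\alpha$. There is a homomorphism $\pres{\z}{\Delta}\to N$ fixing $\z$, so $N\models\theta(\z)$. Write $\theta$ as $\exists\y\,\psi(\z,\y)$ with $\psi$ Horn, and take terms $\mathbf t$ representing witnesses in $N$. Then $\Delta\vdash\psi(\z,\mathbf t)$, and so $\Delta\vdash\theta$.
\end{proof}

A small category is \emph{filtered} if it has an object, any two objects map to a common one, and any two parallel arrows are made equal by a further arrow.

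\begin{lemma}\label{lem:colim}
A filtered diagram $D$ of structures has a colimit $L$, and every tuple in $L$ comes from some $D(j)$. If the image in $L$ of a tuple $\bb$ in $D(j)$ satisfies a regular formula $\theta$, then so does its image in $D(k)$ along some arrow $j\to k$.
\end{lemma}

\begin{proof}
The usual construction is constructive. Take the disjoint union of the $D(j)$, and identify elements that become equal at some stage. Any finitely many elements can be moved to a common stage. Function symbols are evaluated there, and a relation holds in $L$ if it holds of representatives at some stage. This gives the colimit, and the last claim for atomic $\theta$. For $\theta=\exists\y\,\psi$ with $\psi$ Horn, move $\bb$ and the witnesses to a common stage, and then apply the atomic case to each conjunct of $\psi$ in turn.
\end{proof}

\section{Conservativity of the chase}\label{sec:chase}

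Fix a regular theory $\T$ over $\Sigma$. The following notions are those of \cite{FL}.

\begin{definition}
A homomorphism $f\colon A\to B$ is \emph{$\T$-conservative} if, whenever $\theta(\x)$ is regular and $B\models\theta(f\ba)$, there is a regular $\chi(\x)$ with $A\models\chi(\ba)$ and $\chi\vdash^{\T}_{\x}\theta$.

A \emph{chase functor} is a functor $\Ch\colon\Str(\Sigma)\to\Mod(\T)$ equipped with $\T$-conservative homomorphisms $\eta_A\colon A\to\Ch(A)$, natural in $A$.
\end{definition}

Clearly $\T$-conservative maps include the identities and are closed under composition.

We define the basic extension for an arbitrary family of instances of axioms, since this generality will be needed in Section~\ref{sec:choice}.

\begin{definition}
A \emph{request} of a structure $A$ is a pair $(\tau,\ba)$, where $\tau$ is an axiom and $A\models\varphi_\tau(\ba)$. The requests form a set $\Req(A)$. A \emph{witness} for $(\tau,\ba)$ under a homomorphism $f\colon A\to M$ is a tuple $\bb$ with $M\models\psi_\tau(f\ba,\bb)$.

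Given a function $p\colon X\to\Req(A)$, let $A[p]$ be the structure with the following presentation. The generators are the elements of $A$, together with a new tuple $\bw_e$ for each $e\in X$. The relations are the atomic formulas true in $A$, together with the conjuncts of $\psi_\tau(\ba,\bw_e)$ for each $e\in X$, where $p(e)=(\tau,\ba)$. Write $\iota\colon A\to A[p]$ for the canonical homomorphism.
\end{definition}

The universal property of this presentation reads as follows.
\begin{itemize}
\item[($*$)] Extensions of $f\colon A\to M$ along $\iota$ correspond bijectively to functions assigning to each $e\in X$ a witness for $p(e)$ under $f$.
\end{itemize}

For a set $I$, let $\List(I)$ be the category whose objects are the lists $u\colon\{1,\dots,n\}\to I$, for $n\ge0$, and whose arrows $u\to v$ are the functions $\rho$ with $v\rho=u$. These functions need not be injective or monotone.

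\begin{lemma}\label{lem:list}
For every set $I$, the category $\List(I)$ is filtered.
\end{lemma}

\begin{proof}
The empty list is an object, and any two lists map to their concatenation. Suppose $\rho,\sigma\colon u\to v$, where $v$ has length $m$. The finitely many pairs $(\rho k,\sigma k)$ generate a decidable equivalence relation on $\{1,\dots,m\}$, so its quotient map can be written as $q\colon\{1,\dots,m\}\to\{1,\dots,m'\}$. Since $v(\rho k)=u(k)=v(\sigma k)$, we have $v=v'q$ for a list $v'$. Thus $q$ is an arrow $v\to v'$ with $q\rho=q\sigma$.
\end{proof}

Note that this proof compares positions in a list, and never tests elements of $I$ for equality.

\begin{proposition}\label{prop:step}
For every $p\colon X\to\Req(A)$, the map $\iota\colon A\to A[p]$ is $\T$-conservative.
\end{proposition}

\begin{proof}
\emph{The diagram.} Let $u=((\tau_1,\ba_1),\dots,(\tau_n,\ba_n))$ be a list of requests. For each position $k$, take a separate copy $\x_k,\y_k$ of the variables of $\tau_k$. Write $\x_u$, $\y_u$, $\ba_u$ for the concatenations of the $\x_k$, $\y_k$, $\ba_k$. The \emph{value} of a variable in $\x_u$ is the corresponding entry of $\ba_u$. Put $\varphi_u=\bigwedge_k\varphi_{\tau_k}(\x_k)$ and $\psi_u=\bigwedge_k\psi_{\tau_k}(\x_k,\y_k)$, so that
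\begin{equation}\label{eq:list}
A\models\varphi_u(\ba_u)\qquad\text{and}\qquad\varphi_u\vdash^{\T}_{\x_u}\exists\y_u\,\psi_u .
\end{equation}
Let $D(u)$ be the structure generated by $\x_u,\y_u$, subject to the conjuncts of $\psi_u$ and to all atomic formulas in $\x_u$ that are true of $\ba_u$ in $A$.

An arrow $\rho\colon u\to v$ sends $\x_k,\y_k$ to $\x_{\rho k},\y_{\rho k}$. This preserves values and takes relations to relations. Hence $D$ is a diagram of structures on $\List(\Req(A))$, which is filtered by Lemma~\ref{lem:list}. Let $L$ be its colimit.

\emph{A map $A[p]\to L$.} For a tuple $\ba$ in $A$, let $t_\ba$ be the list whose only entry is the request formed by $\ba$ and a trivial axiom. These lists show that every element of $A$ is the value of some variable. If variables $x$ in $\x_u$ and $x'$ in $\x_v$ have the same value, then $x=x'$ is a relation of $D(uv)$, where $uv$ is the concatenation; so they have the same image in $L$. There is therefore a function $f\colon A\to L$ sending the value of each variable to the image of that variable.

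This $f$ is a homomorphism, since an atomic formula true of $\ba$ is a relation of $D(t_\ba)$. Moreover, each request $r$ has a specified witness under $f$, namely the image of $\y_u$ for the one-entry list $u=(r)$. By ($*$), $f$ extends to a homomorphism $A[p]\to L$.

\emph{Conservativity.} Suppose $A[p]\models\theta(\iota\ba)$, with $\theta(\x)$ regular. Then $L\models\theta(f\ba)$, and $f\ba$ is the image of the generating tuple of $D(t_\ba)$. By Lemma~\ref{lem:colim}, there are a list $u$ and a position $k$ with $\ba_k=\ba$ and $D(u)\models\theta(\x_k)$. Rename $\x_k$ to $\x$, and write $\z$ for the remaining variables of $\x_u$. By Lemma~\ref{lem:term}, there is a Horn formula $\Gamma(\x_u)$, true of $\ba_u$, such that
\[
\Gamma\wedge\psi_u\vdash_{\x_u,\y_u}\theta(\x).
\]
The variables $\y_u$ are not free in $\Gamma$ or $\theta$, so \eqref{eq:list} gives $\Gamma\wedge\varphi_u\vdash^{\T}_{\x_u}\theta(\x)$. Thus $\chi(\x)=\exists\z\,(\Gamma\wedge\varphi_u)$ is true of $\ba$ in $A$, and $\chi\vdash^{\T}_{\x}\theta$.
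\end{proof}

It remains to iterate.

\begin{definition}
A \emph{run} from $A$ is a finite or infinite sequence $s=(p_0,p_1,\dots)$ in which $p_n$ is a cover of $\Req(A_n)$, where $A_0=A$ and $A_{n+1}=A_n[p_n]$. Write $A_s$ for the colimit of the chain $A_0\to A_1\to\cdots$, which is its last term when $s$ is finite, and $\eta_s\colon A\to A_s$ for the canonical map.
\end{definition}

\begin{proposition}\label{prop:run}
If $s$ is an infinite run, then $A_s$ is a model of $\T$ and $\eta_s$ is $\T$-conservative.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:colim}, every request of $A_s$ comes from a request of some $A_n$. The latter has a witness in $A_{n+1}$, since $p_n$ is surjective. So $A_s$ is a model. By the same lemma, a regular formula true of $\eta_s\ba$ is true of the image of $\ba$ in some $A_n$; and $A\to A_n$ is $\T$-conservative by Proposition~\ref{prop:step}.
\end{proof}

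\begin{theorem}[{\cite[\S4]{FL}}]\label{thm:chase}
Every regular theory, over any signature, has a chase functor.
\end{theorem}

\begin{proof}
Put $S(A)=A[\mathrm{id}_{\Req(A)}]$. Given $h\colon A\to B$, there is by ($*$) a unique $S(h)\colon S(A)\to S(B)$ with $S(h)\iota=\iota h$ that sends each $\bw_{(\tau,\ba)}$ to $\bw_{(\tau,h\ba)}$. By uniqueness $S$ is a functor, and $\iota$ is natural. Hence the colimit $\Ch(A)$ of $A\to S(A)\to S^2(A)\to\cdots$ is functorial in $A$, and $\eta_A\colon A\to\Ch(A)$ is natural. This chain is that of the run consisting of identity covers, so Proposition~\ref{prop:run} applies.
\end{proof}

Completeness and the disjunction property follow by the argument of \cite{FL}.

\begin{corollary}
Let $\varphi$ and $\theta_i$, for $i\in I$, be regular formulas in a context $\x$. If $\varphi\vdash_{\x}\bigvee_i\theta_i$ holds in every model of $\T$, then $\varphi\vdash^{\T}_{\x}\theta_i$ for some $i$.
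\end{corollary}

\begin{proof}
Enlarging the context, we may assume that $\varphi$ is Horn. Let $A$ be presented by $\x$ and the conjuncts of $\varphi$. Then $\Ch(A)\models\theta_i(\eta_A\x)$ for some $i$, so there is a regular $\chi$ with $A\models\chi(\x)$ and $\chi\vdash^{\T}_{\x}\theta_i$. By Lemma~\ref{lem:term}, $\varphi\vdash_{\x}\chi$.
\end{proof}

\section{Weak reflections and choice}\label{sec:choice}

By ($*$), extending a map along $\iota$ is a matter of choosing witnesses. We now use this to compare reflectivity with choice.

\subsection*{Background}

A family of covers $p_i\colon X_i\to I$ is \emph{jointly weakly initial} if for every cover $Y\to I$ there are an index $i$ and a map $X_i\to Y$ over $I$. A single cover with this property is \emph{weakly initial}. A relation is \emph{entire} on a class if it relates each member to some member.

\begin{definition}
We consider the following principles.
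\begin{enumerate}
\item AC: every cover splits; equivalently, every identity map is a weakly initial cover.
\item WIC: every set has a weakly initial cover.
\item WISC: every set has a jointly weakly initial set of covers.
\item DC: if $R$ is entire on a set and $x_0$ is a member, there is a sequence of members $x_0\mathrel{R}x_1\mathrel{R}\cdots$.
\item RDC: the same statement for classes, as a scheme.
\item RRS: if $R$ is entire on a class $C$, then every subset of $C$ is contained in a subset of $C$ on which $R$ is entire.
\end{enumerate}
\end{definition}

The first implication below is an argument of Blass \cite{Blass}, as adapted in \cite{FL}. The second is due to Aczel \cite{Aczel}.

\begin{lemma}\label{lem:dc}
\textup{WIC} implies \textup{DC}, and \textup{DC} with \textup{RRS} implies \textup{RDC}.
\end{lemma}

\begin{proof}
Let $R$ be entire on a set $I$, and let $p\colon Y\to I$ be a weakly initial cover. The set $\{(x,y)\in I\times Y\mid x\mathrel{R}p(y)\}$ covers $I$ by the first projection. Hence there is $g\colon Y\to Y$ with $p(y)\mathrel{R}p(gy)$ for all $y$. Given $x_0$, take $y_0$ over it and put $x_n=p(g^ny_0)$. For the second claim, apply RRS to $\{x_0\}$, and then DC to the resulting set.
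\end{proof}

\subsection*{Reflectivity from choice, and conversely}

\begin{definition}
A family of homomorphisms $A\to B_i$ is \emph{jointly weakly reflective} if every homomorphism from $A$ to a model of $\T$ factors through some member of the family. A single map with this property is \emph{weakly reflective}. The theory $\T$ satisfies
\begin{enumerate}
\item \emph{functorial weak reflectivity} if there are a functor $W\colon\Str(\Sigma)\to\Mod(\T)$ and weakly reflective maps $\eta_A\colon A\to W(A)$, natural in $A$;
\item \emph{weak reflectivity} if every structure has a weakly reflective map to a model;
\item \emph{joint weak reflectivity} if every structure has a jointly weakly reflective set of maps to models.
\end{enumerate}
\end{definition}

As usual, functors between classes are given by formulas, and statements about them are read schematically.

Write $sp$ for a finite run $s$ followed by one more cover $p$. Let $\mathcal R$ be a set of finite runs from $A$. We say that $\mathcal R$ is \emph{adequate at} a finite run $s$ if the covers $p$ of $\Req(A_s)$ with $sp\in\mathcal R$ are jointly weakly initial. A \emph{branch} of $\mathcal R$ is an infinite run whose finite initial segments all lie in $\mathcal R$. The branches form a set.

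\begin{proposition}\label{prop:branch}
Assume \textup{DC}. If $\mathcal R$ contains the empty run and is adequate at each of its members, then the maps $\eta_s$, for $s$ a branch of $\mathcal R$, are jointly weakly reflective.
\end{proposition}

\begin{proof}
Let $f\colon A\to M$ be a homomorphism to a model. Consider the set of pairs $(s,g)$, where $s\in\mathcal R$ and $g\colon A_s\to M$ is a homomorphism. Fix such a pair. Since $M$ is a model, the set
\[
E=\{(r,\bb)\mid r\in\Req(A_s),\ \bb\text{ a witness for }r\text{ under }g\}
\]
covers $\Req(A_s)$. By adequacy, some cover $p$ with $sp\in\mathcal R$ maps to $E$ over $\Req(A_s)$. By ($*$), $g$ then extends to some $g'\colon A_{sp}\to M$. Thus every pair $(s,g)$ has a successor $(sp,g')$. Starting from the empty run and $f$, DC gives a branch together with compatible maps from its stages to $M$. These induce a map from the colimit that extends $f$.
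\end{proof}

\begin{theorem}[{\cite[\S5]{FL}}]\label{thm:choice}
\leavevmode
\begin{enumerate}
\item \textup{AC} holds if and only if every regular theory satisfies functorial weak reflectivity.
\item Given \textup{RRS} or \textup{RDC}, \textup{WIC} holds if and only if every regular theory satisfies weak reflectivity.
\item Given \textup{RDC}, \textup{WISC} holds if and only if every regular theory satisfies joint weak reflectivity.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the forward implications. In each case DC is available, by Lemma~\ref{lem:dc} or by hypothesis, and infinite runs yield models by Proposition~\ref{prop:run}.

If $s$ is an infinite run of weakly initial covers, then $\eta_s$ is weakly reflective: apply Proposition~\ref{prop:branch} to the set of its finite initial segments, whose only branch is $s$. Under AC, the identity covers form such a run, so the chase functor proves (1). Under the hypotheses of (2), RDC holds by Lemma~\ref{lem:dc}, and together with WIC it supplies such a run.

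For (3), let $\mathcal S$ be any set of finite runs from $A$. By WISC and Collection, there is a set $\mathcal W$ containing, for each $s\in\mathcal S$, a jointly weakly initial set of covers of $\Req(A_s)$. The set of runs $sp$, with $s\in\mathcal S$ and $p\in\bigcup\mathcal W$ a cover of $\Req(A_s)$, is then adequate at every member of $\mathcal S$. So RDC gives sets $\mathcal S_0,\mathcal S_1,\dots$ of finite runs, with $\mathcal S_0$ consisting of the empty run and $\mathcal S_{n+1}$ adequate at every member of $\mathcal S_n$. Proposition~\ref{prop:branch} applies to their union.

\medskip
For the converses, we use the theory with the axiom $P(x)\vdash_x\exists y\,R(x,y)$. Regard a set $X$ as a structure in which $P$ holds everywhere and $R$ nowhere. A homomorphism $e\colon X\to N$ to a model determines a cover
\[
c_e\colon\{(x,n)\in X\times N\mid N\models R(ex,n)\}\to X .
\]
In the other direction, a cover $q\colon Y\to X$ determines a model $M_q$ on $X+Y$, with $P$ interpreted as $X$ and $R$ as $\{(qy,y)\mid y\in Y\}$. Suppose that the inclusion $X\to M_q$ factors as $he$. If $N\models R(ex,n)$, then $M_q\models R(x,hn)$, so $hn$ is an element of $Y$ over $x$. Thus $(x,n)\mapsto hn$ is a map of covers $c_e\to q$.

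It follows that a weakly reflective map $e$ to a model gives a weakly initial cover $c_e$, and that a jointly weakly reflective set of such maps gives a jointly weakly initial set of covers. This proves the converses of (2) and (3).

Finally, let $W$ and $\eta$ exhibit functorial weak reflectivity. Write $1=\{\star\}$, and fix $d\in W(1)$ satisfying $R(\eta_1\star,d)$. Each element $x$ of a set $X$ determines a homomorphism $\hat x\colon1\to X$, and by naturality $W(X)\models R(\eta_Xx,W(\hat x)d)$. So $x\mapsto(x,W(\hat x)d)$ splits $c_{\eta_X}$. Since this cover is weakly initial, every cover of $X$ splits.
\end{proof}

\end{document}
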